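\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cote}{\mathbin{\square}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newenvironment{proof}{\goodbreak\noindent{\bf Proof\quad}}{\hfill$\blacksquare$\bigskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\begin{document}

\begin{center}
{\LARGE BRAIDED-SYMMETRIC TWISTS AND HOPF ALGEBRAS WITH THE SAME QUANTUM DIFFERENTIALS}
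\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
Majid and Oeckl showed that twisting the product of a Hopf algebra by a cocycle changes neither its crossed modules nor its bicovariant differential calculi. We determine all pairs of Hopf algebras for which this conclusion holds, over any field and in any dimension. Twisting the coproduct also preserves the calculi, provided the inverse of the cocycle is fixed by the Woronowicz braiding. Conversely, every braided equivalence of crossed modules which matches the regular crossed modules, and thereby the calculi, is such a twist followed by a monoidal equivalence of comodule categories. The new twists are needed already for finite-dimensional semisimple Hopf algebras over $\C$. They are not needed for dual-quasitriangular Hopf algebras, where the Majid--Oeckl theorem therefore has an exact converse. As an application, the Planck scale Hopf algebra shares its crossed modules and calculi with just one other Hopf algebra, its classical limit.
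\end{quote}

\section{Introduction}

The bicovariant differential calculi on a Hopf algebra $H$ are governed by two pieces of data \cite{Wor}. One is the braided category $\CZ(H)$ of crossed (Yetter--Drinfeld) modules. The other is a single object of it, the regular crossed module $H$, with left multiplication and the adjoint coaction. The calculi are the quotients of $\ker\eps\subset H$, and their exterior algebras are built from the braiding. Majid and Oeckl \cite[Theorem 2.7, Proposition 3.5]{MO} proved that both pieces survive a cotwist, that is, a cocycle twist $K=H^\sigma$ of the product. They constructed a braided equivalence and an isomorphism of crossed modules
\[ F:\CZ(H)\to\CZ(K),\qquad \alpha:F(H)\cong K.\]
We call any such pair a {\em differential equivalence}. The most general source of these known to us is a monoidal equivalence between the comodule categories of $H$ and $K$. This extension of the twisting theorem is due to Thibault de Chanvalon \cite{TdC}; see also Bichon \cite{Bic}.

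In this paper we find all differential equivalences. The missing ones come from twisting the coproduct by a cocycle $\chi\in H\tens H$. The resulting Hopf algebra $H_\chi$ always has the same crossed modules as $H$ \cite{MO}, but that equivalence need not respect the calculi. In Section~2 we show that it does when
\[ \Psi(\chi^{-1})=\chi^{-1},\qquad \Psi(h\tens g)=h\sw1(Sh\sw3)g\tens h\sw2 .\]
We call such cocycles {\em braided-symmetric}. The twisted calculus has the same bimodule of 1-forms, and its differential changes by an inner derivation. We give examples in which $H$ and $H_\chi$ have inequivalent monoidal categories of comodules, so this construction is outside the scope of \cite{MO,TdC}.

The main result, Theorem~\ref{main} in Section~3, says that nothing else occurs: {\em there is a differential equivalence from $H$ to $K$ if and only if the comodule category of $K$ is monoidally equivalent to that of $H_\chi$ for a braided-symmetric cocycle $\chi$.} As in \cite{MO}, we assume only that the antipodes are invertible. If $H$ and $K$ have finite Gelfand--Kirillov dimension, the condition becomes
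\[ K\cong (H_\chi)^\sigma.\]
A candidate for $\chi^{-1}$ is obtained by pulling back the coproduct of $K$. The difficulty is to prove that it is invertible, since there are no dimensions to count. We do this by showing that an associated category of Hopf modules is semisimple, is generated by objects with duals, and has trivial centre.

For finite-dimensional Hopf algebras over an algebraically closed field, braided equivalences without the condition $F(H)\cong K$ are described by categorical Morita theory \cite{ENO,OU,SY}. These do not preserve calculi in general, and we do not use them. Closer to our question is the fact that non-isomorphic Lagrangian algebras in the double of a finite group can have isomorphic underlying objects. Davydov \cite{Dav} found examples from Bogomolov multipliers, and Gai, Sch\"afer-Nameki and Warman \cite{GSW} from Gassmann triples. Our examples in Section~2 use Davydov's idea.

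Section~4 treats classes of Hopf algebras for which the new twists can be dispensed with. The first consists of all dual-quasitriangular Hopf algebras, which include the classical groups, their cocycle quantisations and the standard $\C_q[G]$. The second includes $U_q(\cg)$. We end with the Planck scale Hopf algebra studied in \cite{MO}.

\subsection*{Preliminaries}

We work over an arbitrary field $k$, except in examples. Antipodes are invertible and functors are $k$-linear. Modules and comodules are left ones, of any dimension, unless stated otherwise. We write $\Delta h=h\sw1\tens h\sw2$, and $\beta(v)=v\sw{-1}\tens v\sw0$ for a coaction of $H$. Module maps and comodule maps are denoted $\Hom_H$ and $\Hom^H$. A general reference is \cite{Ma}.

A crossed module is a module and comodule $V$ with $\beta(h\la v)=h\sw1v\sw{-1}Sh\sw3\tens h\sw2\la v\sw0$. The braiding of $\CZ(H)$ is
\[ \Psi_{V,W}(v\tens w)=v\sw{-1}\la w\tens v\sw0 .\]
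This formula defines an $H$-linear isomorphism even when $W$ is only a module, and it identifies $\CZ(H)$ with the centre of the category of $H$-modules. Explicitly, let $V$ be a module and let $\tau_W:V\tens W\to W\tens V$ be natural $H$-linear isomorphisms with $\tau_{W\tens W'}=(\id\tens\tau_{W'})(\tau_W\tens\id)$. Then $\tau_W=\Psi_{V,W}$ for a unique crossed module structure on $V$, and a module map is colinear exactly when it commutes with these families. In the same way, $\CZ(H)$ is the centre of the category of $H$-comodules.

For a comodule $Y$, let $L(Y)=H\tens Y$, with $H$ acting on the first factor and with coaction $h\tens y\mapsto h\sw1y\sw{-1}Sh\sw3\tens h\sw2\tens y\sw0$. This is a crossed module, and $L(k)=H$ is the regular one. If $W$ is a crossed module, then $h\tens w\mapsto h\sw1\tens h\sw2\la w$ identifies $L(W)$ with the tensor product $H\tens W$ in $\CZ(H)$. Evaluation at $1\in H$ therefore gives natural bijections
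\begin{equation}\label{adj}
\Hom_{\CZ(H)}(L(Y),V)\cong\Hom^H(Y,V),\qquad
\Hom_{\CZ(H)}(H\tens W,V)\cong\Hom^H(W,V).
\end{equation}
The maps $\Delta,\eps$ make $H$ a coalgebra in $\CZ(H)$. It is cocommutative, in the sense that $\Psi\Delta=\Delta$.

First order bicovariant calculi correspond to quotients $\pi:\ker\eps\to V$ in $\CZ(H)$, by
\[ \Omega^1=V\tens H,\qquad h(v\tens g)h'=h\sw1\la v\tens h\sw2gh',\qquad
\extd h=(\pi\tens\id)(\Delta h-1\tens h).\]
The left coaction on $\Omega^1$ is the tensor product one and the right coaction is $\id\tens\Delta$. The regular crossed module gives the bimodule $H\tens H$. This contains the universal calculus, and $\extd$ is the commutator with $1\tens1$ there. It is thus $H$, rather than $\ker\eps$ alone, which records the differential.

Let $(F,\alpha)$ be a differential equivalence. Every morphism $H\to k$ is a multiple of $\eps$, so $\alpha$ takes $F(\ker\eps)$ onto $\ker\eps$. Hence $V\mapsto F(V)$ is a bijection between the calculi on $H$ and on $K$. Since $F$ is braided, it also matches the antisymmetrisers which define the Woronowicz exterior algebras.

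We call $H$ and $K$ {\em monoidally equivalent} if their comodule categories are. Cotwists $H^\sigma$, for invertible 2-cocycles $\sigma:H\tens H\to k$, are examples. A monoidal equivalence induces a braided equivalence of centres. This preserves $L(k)$ by (\ref{adj}), so it is a differential equivalence \cite{Bic,TdC}.

By a {\em cocycle in $H$} we mean an invertible $\chi=\chi^1\tens\chi^2\in H\tens H$ (summation understood) whose inverse $J=J^1\tens J^2$ obeys
\begin{equation}\label{coc}
(\Delta\tens\id)(J)\,J_{12}=(\id\tens\Delta)(J)\,J_{23},\qquad
(\eps\tens\id)J=1=(\id\tens\eps)J .
\end{equation}
The twist $H_\chi$ is the algebra $H$ with coproduct $\Delta_\chi=\chi\Delta(\ )J$. By \cite[Theorem 2.8]{MO} there is a braided isomorphism $\CF_\chi:\CZ(H)\to\CZ(H_\chi)$ which keeps the underlying modules. Its monoidal structure $\CF_\chi(V)\tens\CF_\chi(W)\to\CF_\chi(V\tens W)$ is the action of $J$, and the new coaction is
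\begin{equation}\label{betachi}
\beta_\chi(v)=\chi^1(J^1\la v)\sw{-1}J^2\tens\chi^2\la(J^1\la v)\sw0 .
\end{equation}
Likewise, conjugating both coactions of a bicovariant bimodule $\Omega$ by $\chi$ gives a bicovariant bimodule $\Omega_\chi$ over $H_\chi$. This leaves tensor products over $H$ and the braiding unchanged \cite[Theorem 2.3]{MO}.

\section{Twisting of calculi by braided-symmetric cocycles}

In this section we extend the twisting of calculi to a class of coproduct twists, and show that the extension is a proper one. Throughout, $\chi$ is a cocycle in $H$ and $J=\chi^{-1}$. Recall that $\chi$ is braided-symmetric if $\Psi_{H,H}(J)=J$.

\begin{lemma}\label{sym}
$\CF_\chi(H)$ equals the regular crossed module of $H_\chi$ if and only if $\chi$ is braided-symmetric.
\end{lemma}
\begin{proof}
Both crossed modules have the regular action, so their coactions are determined by the values at $1$. By (\ref{betachi}), $\beta_\chi(1)=\chi\,\Psi_{H,H}(J)$. The adjoint coaction of $H_\chi$ sends $1$ to $1\tens 1$.
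\end{proof}

\begin{theorem}\label{twist}
Let $\chi$ be braided-symmetric. Then $(\CF_\chi,\id)$ is a differential equivalence. It takes the calculus $(\Omega^1,\extd)$ defined by $\pi:\ker\eps\to V$ to $(\Omega^1_\chi,\extd_\chi)$, where
\[ \extd_\chi h=\extd h+h\omega-\omega h,\qquad \omega=(\pi\tens\id)(J-1\tens1)\in\Omega^1 .\]
The two Woronowicz exterior algebras coincide as graded algebras.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{sym}. Let $\phi:\CF_\chi(V)\tens H_\chi\to\Omega^1_\chi$ be the action of $J$ on $V\tens H$. It is a bimodule isomorphism because $J\Delta_\chi(h)=\Delta(h)J$. By (\ref{coc}),
\[ (\Delta\tens\id)(\chi)\,(\id\tens\Delta)(J)\,J_{23}=J_{12}.\]
Applied to $v\tens1\tens1$, this says that $\phi(v\tens1)$ is right-invariant in $\Omega^1_\chi$. So $\phi$ is right colinear, and $\id\tens\eps$ inverts it on the right-invariant forms. Applying the twisted left coaction to $\phi(v\tens1)$, followed by $\id\tens\id\tens\eps$, gives (\ref{betachi}). So $\phi$ is left colinear as well. It takes the differential of $h$ to
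\[ (\pi\tens\id)\big(J(\Delta_\chi h-1\tens h)\big)
=(\pi\tens\id)\big(\Delta(h)J-J(1\tens h)\big)=\extd h+h\omega-\omega h .\]
Finally, $\Omega^1$ and $\Omega^1_\chi$ have the same tensor algebra and the same braiding, hence the same antisymmetrisers.
\end{proof}

A braided-symmetric cocycle in a Hopf subalgebra remains braided-symmetric in $H$. This gives the following examples.

\begin{propos}\label{example}
There is a semisimple complex Hopf algebra $H$ of dimension $2^{13}$ with a braided-symmetric cocycle $\chi$ such that $H_\chi$ is not monoidally equivalent to $H$. There are arbitrarily large finite families of semisimple complex Hopf algebras which are differentially equivalent, no two of them being monoidally equivalent.
\end{propos}
\begin{proof}
For the algebra of functions on a finite group, $J$ is a normalised group 2-cocycle and $(\Psi J)(x,y)=J(xyx^{-1},x)$. By \cite{CHKK} there is a group $\Gamma$ of order $64$ with non-zero Bogomolov multiplier. This means that some non-zero class in $H^2(\Gamma,\C^\times)$ vanishes on every abelian subgroup. In the corresponding twisted group algebra, homogeneous elements commute whenever their degrees do. We can therefore choose a homogeneous basis with $u_1=1$ and $u_xu_yu_x^{-1}=u_{xyx^{-1}}$, starting from one element in each conjugacy class. Define $J$ by $u_xu_y=J(x,y)u_{xy}$. Then $J(x,y)=J(xyx^{-1},x)$.

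Let $H=\C(\Gamma\times\Gamma)\rtimes\C\Z_2$, where the group-like generator $t$ of $\Z_2$ exchanges the two factors. Pull $J$ back along the first projection and put $\chi=J^{-1}$. The coalgebra $H_\chi$ is the direct sum of $\C(\Gamma\times\Gamma)$, with its old coproduct, and $\C(\Gamma\times\Gamma)t$. If $ft$ were group-like in $H_\chi$, we would have
\[ f(1)=1,\qquad f(x)f(y)=f(xy)\,J(tx,ty)/J(x,y).\]
Then $f$ would vanish nowhere, and restriction to $\Gamma\times1$ would make $J$ a coboundary. So $H_\chi$ has half as many group-like elements as $H$. Their number is the number of invertible comodules up to isomorphism, which is a monoidal invariant.

For the last assertion, twist $j$ of the factors of $H^{\tens n}$, for $0\le j\le n$, and count group-like elements again.
\end{proof}

\section{Classification of differential equivalences}

We now show that the twists of Section~2 and monoidal equivalences account for all differential equivalences. We first recall how comodules are recovered from crossed modules.

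\subsection{Comodules over a cocommutative coalgebra}

Let $(C,\delta,\eps)$ be a coalgebra in $\CZ(H)$ with $\Psi\delta=\delta$. Let $\CM(C)$ be the category of $H$-modules $M$ with an $H$-linear coaction $\lambda:M\to C\tens M$. Let $\CN(C)$ be the category of $C$-comodules in $\CZ(H)$. Both are abelian, with kernels and colimits computed on the underlying spaces. The following constructions are dual to the standard ones for a commutative algebra in a centre \cite{Sch:cen}.

For $M\in\CM(C)$ put $\rho=\Psi_{C,M}\lambda:M\to M\tens C$. Naturality of $\Psi$ and cocommutativity show that $\rho$ is a right coaction commuting with $\lambda$. Define
\[ M\cote N=\ker(\rho\tens\id-\id\tens\lambda)\subseteq M\tens N,\]
with left coaction $\lambda\tens\id$. Its associated right coaction is $\id\tens\rho$. Thus $\CM(C)$ and $\CN(C)$ are monoidal categories with unit $C$, and the forgetful functors
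\[ \CN(C)\to\CM(C)\to\{\hbox{bicomodules over the ordinary coalgebra }C\}\]
are monoidal.

An $H$-module $V$ gives a cofree object $PV=C\tens V$ of $\CM(C)$, which lies in $\CN(C)$ if $V$ is a crossed module. Applying $\eps$ to the factor $C$ of $PV$ gives isomorphisms
\begin{equation}\label{ident}
M\cote PV\cong M\tens V,\qquad PV\cote M\cong V\tens M,
\end{equation}
and in particular $P$ is monoidal. The $C$-coaction on $M\tens V$ is $\lambda\tens\id$, while that on $V\tens M$ is
\begin{equation}\label{leftco}
(\Psi_{C,V}^{-1}\tens\id)(\id\tens\lambda).
\end{equation}
Suppose the module underlying $M\in\CM(C)$ is given a crossed module structure. By (\ref{leftco}), the map $\Psi_{M,V}:M\tens V\to V\tens M$ is $C$-colinear exactly when
\begin{equation}\label{colin}
(\id\tens\lambda)\Psi_{M,V}=\Psi_{C\tens M,V}(\lambda\tens\id).
\end{equation}
This holds for all modules $V$ if and only if $\lambda$ is $H$-colinear, that is, $M\in\CN(C)$. We then regard $\Psi_{M,V}$ as a map $M\cote PV\to PV\cote M$.

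The next lemma is a form of the fundamental theorem of Hopf modules, cf.\ \cite{BLV}.

\begin{lemma}\label{hopfmod}
Let $K$ be a Hopf algebra, viewed as a cocommutative coalgebra in $\CZ(K)$. Then
\[ M\mapsto M^{\rm co}=\{x\in M\mid\lambda x=1\tens x\}\]
is a monoidal equivalence from $\CN(K)$ to $K$-comodules, with inverse $L$. It takes $PV$ to the comodule $V$, and $\Psi_{M,V}$ to the map $y\tens v\mapsto y\sw{-1}\la v\tens y\sw0$.
\end{lemma}
\begin{proof}
As $1\in K$ is invariant under the adjoint coaction, $M^{\rm co}$ is stable under $\beta$. The action $K\tens M^{\rm co}\to M$ is an isomorphism of Hopf modules by the fundamental theorem. The crossed module axiom makes it an isomorphism $L(M^{\rm co})\cong M$. Conversely, $L(Y)$ with $\lambda=\Delta\tens\id$ lies in $\CN(K)$, and $L(Y)^{\rm co}=Y$. For $x\in M^{\rm co}$ we have $\rho x=x\tens1$, whence $(M\cote N)^{\rm co}=M^{\rm co}\tens N^{\rm co}$. The last assertions follow from $(PV)^{\rm co}=1\tens V$.
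\end{proof}

\begin{corol}\label{props}
Suppose that a braided equivalence $\CZ(H)\to\CZ(K)$ takes $C$ to a coalgebra isomorphic to $K$. Then $\CN(C)$ is monoidally equivalent to the category of $K$-comodules. Call an object finite if it corresponds to a finite-dimensional comodule.

(a) Finite objects have left and right duals, and every object of $\CN(C)$ is the directed union of its finite subobjects.

(b) Every object of $\CN(C)$ is injective as a comodule over the ordinary coalgebra $C$.

(c) Let $M\in\CN(C)$. Suppose that $(f\cote\id)\Psi_{M,V}=\Psi_{M,W}(\id\cote f)$ for all crossed modules $V,W$ and all $f:PV\to PW$ in $\CN(C)$. Then $M$ is a direct sum of copies of $C$.
\end{corol}
\begin{proof}
The category $\CN(C)$, its tensor product, the functor $P$ and the maps $\Psi_{M,V}$ are all defined in terms of the braided abelian category $\CZ(H)$. They are thus carried to their counterparts for $K$, and Lemma~\ref{hopfmod} gives the equivalence and (a).

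For (b), a finite object $M$ also has both duals as a $C$-bicomodule. The functor $-\cote M$ on right $C$-comodules then has both adjoints, so it is exact. Exactness passes to directed unions, so every $M\in\CN(C)$ is coflat. Over a field, coflat comodules are injective \cite{Tak}.

For (c), let $Y$ be the $K$-comodule corresponding to $M$, and let $f$ correspond to the unit map $k\to K$, which is colinear for the adjoint coaction. The hypothesis reads $y\sw{-1}\tens y\sw0=1\tens y$. So $Y$ is a trivial comodule.
\end{proof}

\subsection{The cocycle of a differential equivalence}

Fix a differential equivalence $(F,\alpha)$ from $H$ to $K$. Pulling back the coalgebra $K$ gives a second cocommutative coalgebra structure on the regular crossed module $H$. Its counit is a non-zero multiple of $\eps$, and we rescale $\alpha$ to make it $\eps$. Its coproduct $\delta$ is $H$-linear, so
\[ \delta(h)=\Delta(h)J,\qquad J=\delta(1).\]
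The coalgebra axioms are the equations (\ref{coc}), and cocommutativity gives $\Psi(J)=J$. We must prove that $J$ is invertible.

Write $C=(H,\delta,\eps)$, $\CM=\CM(C)$ and $\CN=\CN(C)$. Corollary~\ref{props} applies to $C$. The next two lemmas exploit the fact that $C$ is the regular module.

\begin{lemma}\label{inj}
Every $M\in\CM$ is a quotient in $\CM$ of an object of $\CN$, and is injective as a $C$-comodule.
\end{lemma}
\begin{proof}
For a module $M$, let $\widehat M=H\tens M$ be the crossed module with coaction $\Delta\tens\id$ and action
\[ g\la(h\tens x)=g\sw1hSg\sw3\tens g\sw2\la x .\]
A module map $f:V\to M$ from a crossed module gives a morphism $v\mapsto v\sw{-1}\tens f(v\sw0)$ from $V$ to $\widehat M$ in $\CZ(H)$. Put $e=\eps\tens\id:\widehat M\to M$, and apply this to $\id\tens e:C\tens\widehat M\to C\tens M$. The resulting morphism $C\tens\widehat M\to\widehat{C\tens M}$ is the bijection $\Psi_{C,H}\tens\id$. Consequently, for $M\in\CM$,
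\[ \widehat\lambda=(\Psi_{C,H}^{-1}\tens\id)(\id\tens\lambda):\widehat M\to C\tens\widehat M\]
is a morphism in $\CZ(H)$. It is a coaction, being (\ref{leftco}) for the regular module $V=H$. Hence $\widehat M\in\CN$, and $e$ is an epimorphism in $\CM$.

Now view $\lambda:M\to C\tens M$ as a linear map $s:M\to\widehat M$. Then $es=\id$. Since $\Psi_{C,H}=\Psi_{C,C}$, cocommutativity gives
\[ \widehat\lambda s=(\Psi_{C,C}^{-1}\delta\tens\id)\lambda=(\delta\tens\id)\lambda=(\id\tens s)\lambda .\]
So $M$ is a direct summand of $\widehat M$ as a $C$-comodule, and $\widehat M$ is injective by Corollary~\ref{props}(b).
\end{proof}

\begin{lemma}\label{split}
Every short exact sequence in $\CM$ splits.
\end{lemma}
\begin{proof}
We use an averaging argument of the kind found in \cite{Doi}. For a $C$-comodule $X$ with $\lambda x=c\tens x'$ (summation understood), let $I(X)\in\CM$ be $H\tens X$ with the action on the first factor and the coaction
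\[ h\tens x\mapsto h\sw1c\tens h\sw2\tens x' .\]
This is a functor on $C$-comodules. For $M\in\CM$, the map $h\tens x\mapsto h\sw1\la x\tens h\sw2$ is a natural isomorphism $I(M)\cong M\tens H=M\tens C$ in $\CM$. The maps $\rho:M\to M\tens C$ and $\id\tens\eps:M\tens C\to M$ are also natural morphisms in $\CM$. We obtain natural morphisms
\[ a_M:M\to I(M),\qquad b_M:I(M)\to M,\qquad b_Ma_M=\id .\]
Let $j:N\to M$ be a monomorphism in $\CM$. By Lemma~\ref{inj} it has a $C$-colinear retraction $r$. Then $b_NI(r)a_M$ is a morphism in $\CM$, and $b_NI(r)a_Mj=b_NI(rj)a_N=\id$.
\end{proof}

\begin{propos}\label{trivial}
Every object of $\CM$ is a direct sum of copies of $C$, and ${\rm End}_{\CM}(C)=k$.
\end{propos}
\begin{proof}
Since $C=Pk$ is cofree, ${\rm End}_{\CM}(C)=\Hom_H(C,k)=k$. So $C$ is simple by Lemma~\ref{split}. The product $\cote$ preserves direct sums in each variable, and hence all colimits, again by Lemma~\ref{split}.

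Let $\CR\subset\CM$ be the full subcategory of direct summands, in $\CM$, of finite objects of $\CN$. It is essentially small and closed under $\cote$. A summand of an object with duals has duals, which are summands of the original ones. So $\CR$ is rigid. By Lemmas~\ref{inj},~\ref{split} and Corollary~\ref{props}(a), every object of $\CM$ is a summand of a direct sum of objects of $\CR$. Moreover $\Hom_{\CM}(W,-)$ preserves direct sums for $W\in\CR$. This is clear for the cyclic module $C$, and it follows for $W$ by duality.

Let $M\in\CM$. We embed it in a central object by the usual induction to the centre \cite{DS,BV}, namely the coend
\[ T=\int^{W\in\CR}W\cote M\cote W^\vee .\]
Here $W^\vee$ is the dual with coevaluation $C\to W^\vee\cote W$. As $C$ is simple and all sequences split, $\CR$ is the direct sum of two subcategories: the multiples of $C$, and the objects with no non-zero maps to or from $C$. The first contributes $M$ to the coend, so $M$ is a direct summand of $T$.

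For $X\in\CR$, inserting the coevaluation of $X$ gives maps
\[ X\cote W\cote M\cote W^\vee\to (X\cote W)\cote M\cote(X\cote W)^\vee\cote X .\]
These induce the standard half-braiding $X\cote T\to T\cote X$, which is natural and multiplicative in $X$, and invertible because $\CR$ is rigid. By the properties of $\CR$ above, it extends uniquely to direct sums of objects of $\CR$ and to their summands, hence to all $X\in\CM$. Let $\tau_X:T\cote X\to X\cote T$ be its inverse.

We identify $T$ as in the description of centres by local modules in \cite{Sch:cen}. Under (\ref{ident}), the maps $\tau_{PV}$ are $H$-linear isomorphisms $T\tens V\to V\tens T$, natural and multiplicative in the module $V$. They therefore equal $\Psi_{T,V}$ for a crossed module structure on $T$. They are $C$-colinear, so $T\in\CN$ by (\ref{colin}). Since $\tau$ is natural for all morphisms of $\CM$, the hypothesis of Corollary~\ref{props}(c) holds. Thus $T$ is a direct sum of copies of the simple object $C$, and so is its summand $M$.
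\end{proof}

\begin{propos}\label{invertible}
$J$ is invertible in $H\tens H$.
\end{propos}
\begin{proof}
By Proposition~\ref{trivial}, the functor $M\mapsto M/(\ker\eps)M$ is an equivalence from $\CM$ to vector spaces. Give $C\tens C$ the action and coaction of its first factor alone, and consider
\[ \gamma:I(C)\to C\tens C,\qquad \gamma(h\tens c)=(h\tens1)\delta(c)=(h\tens 1)\Delta(c)J .\]
This is a morphism in $\CM$, by coassociativity and $H$-linearity of $\delta$. The functor sends it to $(\eps\tens\id)\delta=\id_C$, so $\gamma$ is bijective. The map $h\tens c\mapsto(h\tens1)\Delta(c)$ is bijective in any Hopf algebra. Hence right multiplication by $J$ is bijective on $H\tens H$. Choose $\chi$ with $\chi J=1$. Then $(J\chi-1)J=0$, so $J\chi=1$ too.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $H,K$ be Hopf algebras with invertible antipodes over any field. There is a differential equivalence from $H$ to $K$ if and only if $K$ is monoidally equivalent to $H_\chi$ for a braided-symmetric cocycle $\chi$ in $H$.

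More precisely, for every differential equivalence $(F,\alpha)$ there are such a $\chi$ and a monoidal equivalence $\Theta$ from $H_\chi$-comodules to $K$-comodules with
\[ F(V)\cong\Theta(\CF_\chi(V))\]
as $K$-comodules, naturally and monoidally in $V\in\CZ(H)$.
\end{theorem}
\begin{proof}
The condition is sufficient by Theorem~\ref{twist} and the Preliminaries, since differential equivalences compose.

Conversely, given $(F,\alpha)$, Proposition~\ref{invertible} provides a braided-symmetric cocycle $\chi=J^{-1}$. By Lemma~\ref{sym}, $\CF_\chi(C)$ is the regular crossed module of $H_\chi$. Its coproduct is $h\mapsto\chi\delta(h)=\Delta_\chi(h)$. So $\CF_\chi$ takes the coalgebra $C$ to $H_\chi$, while $F$ takes it to $K$. By Lemma~\ref{hopfmod}, $\CN(C)$ is monoidally equivalent both to $H_\chi$-comodules and to $K$-comodules. These two equivalences send $PV$ to $\CF_\chi(V)$ and to $F(V)$ respectively. Let $\Theta$ be the second composed with an inverse of the first.
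\end{proof}

In many cases the monoidal equivalence is itself a cotwist. The arguments for this are known, cf.\ \cite{EG,Sch:big}, and we recall them briefly.

\begin{lemma}\label{cleft}
Let $\Theta$ be a monoidal equivalence from $H$-comodules to $K$-comodules. If $\Theta$ preserves finite dimensions, then $K$ is isomorphic to a cotwist of $H$. This is the case if $H$ is pointed, or if both $H$ and $K$ have finite Gelfand--Kirillov dimension.
\end{lemma}
\begin{proof}
As a functor to vector spaces, $\Theta$ is the cotensor product with an injective right $H$-comodule. This comodule is determined by its socle, and hence by the numbers $\dim\Theta(X)$ for $X$ simple. If these equal $\dim X$, the functor is isomorphic to the forgetful one. Its monoidal structure is then an invertible 2-cocycle, and reconstruction gives $K\cong H^\sigma$ \cite{Ma,Sch:big}.

If $H$ is pointed, its simple comodules are invertible, so their images are one-dimensional. In the remaining case, every composition factor of $\Theta(X)^{\tens n}$ embeds in the $n$-th power of the coefficient coalgebra of $\Theta(X)$. Its dimension is therefore bounded by a polynomial in $n$. There are at most $(\dim X)^n$ such factors. Taking $n$-th roots gives $\dim\Theta(X)\le\dim X$, and equality follows by symmetry.
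\end{proof}

As $H_\chi$ and $H$ are the same algebra, we obtain the following.

\begin{corol}
Hopf algebras $H,K$ of finite Gelfand--Kirillov dimension are differentially equivalent if and only if $K\cong(H_\chi)^\sigma$ for a braided-symmetric cocycle $\chi$ in $H$ and a 2-cocycle $\sigma$ on $H_\chi$.
\end{corol}

Proposition~\ref{example} shows that $\chi$ cannot be omitted. Both parts of the definition of a differential equivalence are also needed. The algebra of functions $\C(S_3)$ and the group algebra $\C S_3$ have braided equivalent crossed modules, but the first has finitely many calculi and the second infinitely many. So $\alpha$ is needed.

As for the braiding, passing from $H$ to $H^{\rm op}$ reverses the tensor product of comodules. A braided category is monoidally equivalent to its reverse, so there is always a monoidal equivalence $\CZ(H)\to\CZ(H^{\rm op})$ matching the regular crossed modules. For a complex Taft algebra $T_q$ with $q^2\ne1$ we have $T_q^{\rm op}=T_{q^{-1}}\not\cong T_q$. On the other hand, every Hopf algebra monoidally equivalent to $T_q$ is isomorphic to it \cite{Sch:taft}, and so is every twist, by self-duality.

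\section{Dual-quasitriangular Hopf algebras and the Planck scale Hopf algebra}

We turn to cases where the theorems of \cite{MO,TdC} have a converse as they stand. In the first, non-trivial braided-symmetric cocycles may exist, as they do for functions on a finite group, but they produce only cotwists.

\begin{theorem}\label{dqt}
Let $H$ be dual-quasitriangular and $K$ any Hopf algebra.

(a) $K$ is differentially equivalent to $H$ if and only if it is monoidally equivalent to $H$.

(b) $K$ is isomorphic to a cotwist of $H$ if and only if there is a differential equivalence which preserves the dimensions of finite-dimensional crossed modules.
\end{theorem}
\begin{proof}
A monoidal equivalence gives a differential equivalence, and for a cotwist this is the identity on vector spaces \cite[Theorem 2.7]{MO}. Conversely, let $(F,\alpha)$ be given. The braiding of $H$-comodules makes each comodule $X$ into a crossed module $iX$, functorially and monoidally. Let $GX$ be the $K$-comodule underlying $F(iX)$. The functor $G$ is monoidal, exact and faithful, and preserves direct sums. It preserves duals, hence finite-dimensionality. We show that it is an equivalence. This gives (a), and then (b) by Lemma~\ref{cleft}.

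{\em $G$ is fully faithful and preserves injectives.} Combining $F$ and $\alpha$ with (\ref{adj}) gives natural bijections
\begin{equation}\label{homs}
\Hom^H(X,V)\cong\Hom_{\CZ(H)}(H\tens iX,V)\cong\Hom^K(GX,FV),\qquad V\in\CZ(H).
\end{equation}
Take $V=iX'$ with $X,X'$ finite-dimensional. Comparing dimensions shows that the faithful functor $G$ is full on such comodules, hence on all comodules. For a $K$-comodule $Y$ let $M_Y=F^{-1}(L(Y))$, which is exact in $Y$. It is a $C$-comodule, so it is a natural retract of $H\tens M_Y$ in $\CZ(H)$. By (\ref{adj}), the space $\Hom^K(Y,GX)\cong\Hom_{\CZ(H)}(M_Y,iX)$ is then a natural retract of $\Hom^H(M_Y,X)$. It is therefore exact in $Y$ when $X$ is injective.

{\em $G$ preserves simple comodules.} Let $E$ be $H$ with the coaction $\Delta$, an injective cogenerator. Call a finite-dimensional $K$-comodule $Y$ null if $\Hom^K(Y,GE)=0$, or equivalently if $\Hom^K(Y,GX)=0$ for all $X$. Subquotients of null comodules are null, as $GE$ is injective. If $Y$ is null and $X$ is finite-dimensional, then $GX\tens Y$ is null by duality. Suppose that a non-zero null $Y$ were a subquotient of $GX$. Then $Y^*\tens Y$ would be a subquotient of $G(X^*)\tens Y$, and its quotient $k$ would be null, which is false. Now let $X$ be simple. Then $\Hom^K(GX,GE)\cong\Hom^H(X,E)\cong X^*$ is a simple module over ${\rm End}^H(E)$. The exact functor $\Hom^K(-,GE)$ kills no composition factor of $GX$, so $GX$ is simple.

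It follows by induction on length that the image of $G$ is closed under subquotients. So it consists of the comodules over a subcoalgebra $K_0\subseteq K$. It is also closed under injective hulls and under duals of finite-dimensional objects. Hence there are no non-split extensions, in either order, between a simple comodule in the image and one outside it. Every $K$-comodule is thus the direct sum of one in the image and one with no composition factor there. In particular $K=K_0\oplus K_1$ as coalgebras.

{\em $K_1=0$.} Give $H$ and $K$ their adjoint coactions. By (\ref{homs}) for $V=H$, there is a map $\theta:GH\to K$ such that every colinear map $GX\to K$ is $\theta\circ G(f)$ for some $f:X\to H$. The comodule $H$ is the sum of the images of the coefficient maps
\[ m_W:W\tens W^\vee\to H,\qquad w\tens\varphi\mapsto w\sw{-1}\varphi(w\sw0),\]
for $W$ finite-dimensional. Under (\ref{homs}), $m_W$ corresponds to
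\[ (\id\tens{\rm ev})(\Psi_{iW,H}\Psi_{H,iW}\tens\id):H\tens iW\tens iW^\vee\to H .\]
As $F$ is braided, it takes this to the same expression for $K$ and $F(iW)$. So $\theta\circ G(m_W)$ is the coefficient map of $GW$, and $\theta$ has image in $K_0$. Thus every colinear map $GX\to K$ lands in $K_0$.

The subcoalgebra $K_1$ is stable under the adjoint coaction. If it were non-zero, $\eps:K_1\to k$ would be a non-zero colinear map. Then $K_1$ would have a non-zero summand of the form $GX$, a contradiction.
\end{proof}

In the second case there are no non-trivial cocycles in $H$ at all.

\begin{corol}\label{units}
Suppose that every unit of $H\tens H$ has the form $a\tens b$. Then every Hopf algebra differentially equivalent to $H$ is monoidally equivalent to it. If $H$ is also pointed, these Hopf algebras are exactly the cotwists of $H$.
\end{corol}
\begin{proof}
The counit conditions in (\ref{coc}) force $J=1\tens1$. Apply Theorem~\ref{main} and Lemma~\ref{cleft}.
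\end{proof}

Both hypotheses hold for enveloping algebras. They also hold for the Drinfeld--Jimbo algebras $U_q(\cg)$, since the filtration of \cite{DCK} shows that the units of $U_q(\cg\oplus\cg)$ are scalar multiples of group-like elements.

Finally, consider the complex Hopf algebras $H_\mu$ generated by $g^{\pm1},p$ with
\[ [p,g]=\mu(1-g)g,\qquad \Delta g=g\tens g,\qquad \Delta p=p\tens g+1\tens p .\]
For $\mu\ne0$ this is the Planck scale Hopf algebra in the algebraic form used in \cite{MO}, and rescaling $p$ identifies all these. The commutative Hopf algebra $H_0=C(B_+)$ is its classical limit. Each $H_\mu$ is a cotwist of $H_0$ \cite[Proposition 4.1]{MO}.

\begin{corol}
Up to isomorphism, the Hopf algebras differentially equivalent to the Planck scale Hopf algebra are itself and $C(B_+)$.
\end{corol}
\begin{proof}
By Corollary~\ref{units} applied to $H_0$, they are the cotwists $K=H_0^\sigma$. Filter $K$ by the degree in $p$. The leading term of a twisted product involves only the restriction of $\sigma$ to the group $\langle g\rangle\cong\Z$, and this restriction is symmetric because $H^2(\Z,\C^\times)=0$. So ${\rm gr}\,K$ is commutative, and the monomials $g^ip^j$, computed in $K$, form a basis. The element $y=p-gpg^{-1}$ of $K$ then has degree zero and satisfies $\Delta y=y\tens g+1\tens y$. Hence $y=\mu(1-g)$ for some $\mu$, and $K\cong H_\mu$.
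\end{proof}

\end{document}
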